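# Outer automorphisms of finite groups and of their linking systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliver proved that, with two exceptions, a sporadic simple group with nonabelian Sylow $p$-subgroups has the same outer automorphism group as its $p$-fusion system and its linking system. We determine exactly when this extends to all finite groups with given sporadic components, and we settle the abelian Sylow cases. We also prove two results about all finite groups. Every realizable fusion system is realized by a finite group with the same outer automorphism group as the linking system. The kernel of the map from outer automorphisms of the linking system to those of the fusion system embeds in the Schur multiplier, which answers a question of Oliver.

## 1. Introduction

Fix a prime $p$. Let $G$ be a finite group with Sylow $p$-subgroup $S$, fusion system $\mathcal F=\mathcal F_S(G)$ and centric linking system $\mathcal L$. There are natural homomorphisms
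$$\mathrm{Out}(G)\xrightarrow{\ \kappa_G\ }\mathrm{Out}(\mathcal L)\xrightarrow{\ \mu_G\ }\mathrm{Out}(\mathcal F),$$
and $\mathrm{Out}(\mathcal L)\cong\mathrm{Out}(BG^\wedge_p)$ by [BLO, Theorem B]. Call $G$ *$p'$-reduced* if $O_{p'}(G)=1$.

### Previous results

* **Oliver [O2, Theorem A].** Let $G$ be sporadic, with $p=2$ or $S$ nonabelian. Then $\kappa_G$ and $\mu_G$ are isomorphisms, except that $\kappa_G$ is not onto for $(M_{11},2)$ and not injective for $(He,3)$. Alternating groups and groups of Lie type are treated in [AOV, BMO2].
* **Broto–Møller–Oliver–Ruiz [BMOR, Theorem C].** Every realizable fusion system is *tame*: it is realized by a finite group $G$ with $\kappa_G$ split surjective.
* **Chermak, Oliver, Glauberman–Lynd [Ch, O1, GL1].** The system $\mathcal F$ determines $\mathcal L$. The map $\mu_G$ is onto, and is an isomorphism for odd $p$.
* **Glauberman–Lynd [GL2].** For $p=2$, $\ker\mu_G$ is an elementary abelian $2$-group. For any $p$, if $G$ is $p'$-reduced then $\ker\kappa_G$ is a $p'$-group.
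* **Villareal [V, Corollary 1.2 and §2].** Let $p=2$, and let $K$ be quasisimple with $\ker\mu_K\ne1$. Then $|\ker\mu_K|=2$, and $K$ has the fusion system of one of
$$PSL_2(q)\ (q\equiv\pm1\bmod 8),\quad P\Omega^-_{2n}(q)\ (n\ge3,\ q\equiv1\bmod4),\quad A_n\ (n\ge6,\ n\equiv2,3\bmod4).\tag{V}$$

Oliver asked whether $\mu_G$ is injective when $G$ is $2$-perfect with Schur multiplier of odd order [AO, Question 7.9]. Villareal conjectured more generally that $\ker\mu$ embeds in the Schur multiplier of the fusion system [V, Conjecture 1.3].

### New results

**Theorem A.** *Every realizable fusion system over a $p$-group is realized by a $p'$-reduced finite group $G$ for which $\kappa_G$ is an isomorphism.*

This replaces "split surjective" in [BMOR] by "bijective".

**Theorem B.** *Let $p=2$ and let $G$ be any finite group. Then $\ker\mu_G$ is isomorphic to a subgroup of $H_2(G;\mathbb Z)$. It is trivial unless some component of $\mathcal F$ is the fusion system of a group in* (V).

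This answers Oliver's question positively, without assuming $2$-perfectness. It proves Villareal's conjecture for all realizable systems. We do not treat exotic systems.

Let $\mathfrak X$ be a set of nonabelian simple groups of order divisible by $p$. Write $\mathfrak G(\mathfrak X)$ for the class of $p'$-reduced finite groups all of whose components are covers of members of $\mathfrak X$. Nothing is assumed about $O_p(G)$ or $G/F^*(G)$.

Call a $p'$-reduced group $G$ *full* if $G$ induces every $p'$-automorphism of $F^*(G)$ that centralizes a Sylow $p$-subgroup of $F^*(G)$. Write $\mathcal F_K$ for the fusion system of $K$, and $\mathcal F_K^0=O^{p'}(\mathcal F_K)$.

**Theorem C.** *Suppose that for all $K,K'\in\mathfrak X$:*

* (X1) *$\kappa_K$ is onto;*
* (X2) *$\mathcal F_K^0$ is a simple fusion system over a nonabelian group;*
* (X3) *if $\theta:\mathcal F^0_K\to\mathcal F^0_{K'}$ is an isomorphism, then $K\cong K'$ and $\theta$ carries $\mathcal F_K$ onto $\mathcal F_{K'}$.*

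*Let $G,H\in\mathfrak G(\mathfrak X)$ be full. Then $\kappa_G$ is an isomorphism, and every fusion-preserving isomorphism between Sylow $p$-subgroups of $G$ and $H$ extends to an isomorphism $G\to H$. Fullness is automatic if every $\kappa_K$ is injective.*

For sporadic groups this gives the following sharp extension of Oliver's theorem.

**Theorem D.** *Let $\mathfrak X$ be a set of sporadic simple groups of order divisible by $p$. The following are equivalent.*

1. *$\kappa_G$ and $\mu_G$ are isomorphisms for every $G\in\mathfrak G(\mathfrak X)$.*
2. *Every member of $\mathfrak X$ is listed below for $p$. If $p=3$, then $\mathfrak X$ contains at most one of $M_{12},M_{24}$ and at most one of $Ru,J_4$.*

*When these conditions hold, groups in $\mathfrak G(\mathfrak X)$ with isomorphic $p$-fusion systems are isomorphic.*

| $p$ | groups |
|---|---|
| 2 | all except $M_{11}$ and $J_1$ |
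| 3 | $M_{12},M_{24},Ru,J_4,Co_1,Co_2,Co_3,McL,Suz,Ly,Fi_{22},Fi_{23},Fi_{24}',HN,Th,B,M$ |
| 5 | $Co_1,Ru,Ly,HN,Th,B,M$ |
| 7 | $He,O'N,Fi_{24}',M$ |
| 13 | $M$ |

Finally, **Theorem E** in §7 determines $\kappa_G$ for sporadic $G$ when $p$ is odd and $S$ is abelian, the case omitted in [O2].

We use the previous results above, and hence the classification of finite simple groups. The preprint [V] is needed only for Theorem B. Theorem A is a short deduction from [BMOR] and [GL2], and Theorem E is a calculation from known tables. The main work is in Theorems B and C.

## 2. Preliminaries

Fusion-theoretic terminology follows [AKO]. Write $c_g$ for conjugation by $g$, and $\mathrm{Aut}(G,S)$ for the stabilizer of $S$ in $\mathrm{Aut}(G)$. The kernel of $\bar\kappa_G=\mu_G\kappa_G$ consists of the classes of automorphisms that centralize $S$.

Put $C'_G(P)=O^p(C_G(P))$. A $p$-subgroup $P$ is *quasicentric* if $C'_G(P)$ is a $p'$-group. The category $\mathcal L^q$ has the quasicentric subgroups of $S$ as objects. Its morphisms $P\to R$ are the cosets $[g]=gC'_G(P)$ with $gPg^{-1}\le R$, and we set $\pi([g])=c_g|_P$. Its full subcategory on the centric subgroups is $\mathcal L$. Each $\alpha\in\mathrm{Aut}(G,S)$ induces an automorphism $\hat\alpha$ of both categories.

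The following facts are in [AOV, 1.11–1.17]. They apply to both $\mathcal L$ and $\mathcal L^q$.

**(F1)** Each automorphism $\beta$ determines $\varphi=\varphi_\beta\in\mathrm{Aut}(\mathcal F)$, with $\beta(P)=\varphi(P)$, $\beta([s])=[\varphi(s)]$ for $s\in S$, and $\pi(\beta(\psi))=\varphi\pi(\psi)\varphi^{-1}$. Restriction of morphisms is injective and commutes with $\beta$.

**(F2)** Every morphism is a composite of restrictions of automorphisms of fully normalized, centric, radical subgroups $P$. For such $P$ we have $\mathrm{Aut}_{\mathcal L}(P)=[N_S(P)]\,O^p(\mathrm{Aut}_{\mathcal L}(P))$.

**(F3)** Restriction gives $\mathrm{Out}(\mathcal L^q)\cong\mathrm{Out}(\mathcal L)$. So, for either category, $\kappa_G$ is onto if and only if every automorphism has the form $\hat\alpha$.

**(F4)** For $g\in N_G(S)$, we have $\hat c_g=\mathrm{id}$ if and only if $g\in Z(\mathcal F)C'_G(S)$.

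We use the $Z_p^*$-theorem [GLS, Remark 7.8.3]: if $G$ is $p'$-reduced, an element of $S$ with no other conjugate in $S$ is central. In particular $Z(\mathcal F)=Z(G)$ for such $G$.

Automorphisms of a $p$-group that centralize a given normal subgroup and its quotient form a $p$-group. This gives:

**(F5)** Let $P$ be centric and radical, and let $P_0\le P$ be normal in $N_G(P)$. If $x\in N_S(P)$ centralizes $P_0$ and $P/P_0$, then $x\in P$.

We also need a standard cocycle argument.

**(F6)** Let $H\trianglelefteq G$, with $C_G(H)=Z(H)$ a $p$-group, and let $\gamma\in\mathrm{Aut}(G)$ centralize $H$. Then $x\mapsto\gamma(x)x^{-1}$ is a cocycle $G\to Z(H)$, so $\gamma$ has $p$-power order. If $\gamma$ also centralizes $S$, then $\gamma=c_z$ for some $z\in Z(S)$, because restriction to $S$ is injective on $H^1(G;Z(H))$.

**Lemma 2.1.** *If $H\trianglelefteq G$ and $P\le S$ is centric and radical in $\mathcal F$, then $P_0=P\cap H$ is $p$-centric in $H$.*

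*Proof* (standard). After conjugating, assume that $N_S(P_0)$ is Sylow in $N_G(P_0)$. Then $D=C_{S\cap H}(P_0)$ is Sylow in $C_H(P_0)$ and is normalized by $P$. By (F5), $N_D(P)\le P$. Hence $N_{DP}(P)=P$, so $D\le P_0$. ∎

**Lemma 2.2.** *Let $G$ be $p'$-reduced.*

(a) *$\ker\kappa_G$ consists of the classes of $p'$-automorphisms centralizing $S$.*

(b) *The kernel of $\mathrm{Aut}(G,S)\to\mathrm{Aut}(\mathcal L)$ is a $p'$-group. If $\kappa_G$ is injective, this kernel is $\{c_g:g\in C'_G(S)\}$.*

*Proof.* Part (a) holds because $\ker\kappa_G$ is a $p'$-group and $\ker\mu_G$ is a $p$-group. In (b), the inner automorphisms in the kernel are the stated ones, by (F4) and the $Z_p^*$-theorem. The quotient of the kernel by these embeds in $\ker\kappa_G$. ∎

**Notation.** For $p'$-reduced $G$, put
$$Q=O_p(G),\qquad E=E(G)=K_1\cdots K_n,\qquad N=F^*(G)=QE,\qquad T=S\cap N,\qquad T_i=S\cap K_i,$$
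where the $K_i$ are the components. Bars denote images modulo $Q$.

We have $Q\cap E=Z(E)$, $C_G(N)=Z(N)=Z(Q)$ and $\bar N=\prod\bar K_i$. The group $N$ is generated by $p$-elements. An automorphism centralizing $T$ normalizes every $K_i$, since $T_i\not\le Z(K_i)$. An automorphism of $K_i$ that is inner on $\bar K_i$ is inner.

## 3. Proof of Theorem A

The following construction is from [BMO2, Lemma 1.5], where it is used to split $\kappa$.

**Lemma 3.1.** *Let $G$ be $p'$-reduced and $D=\ker\kappa_G$. Up to equivalence there is a unique extension $1\to G\to G^+\to D\to1$ inducing the inclusion $D\le\mathrm{Out}(G)$. The group $G^+$ is $p'$-reduced, has the same fusion and centric linking systems as $G$, and satisfies $F^*(G^+)=F^*(G)$. If $\kappa_G$ is onto, so is $\kappa_{G^+}$.*

*Proof.* Since $D$ is a $p'$-group and $Z(G)$ is a $p$-group, $H^i(D;Z(G))=0$ for $i=2,3$. This gives existence and uniqueness. Since $D\trianglelefteq\mathrm{Out}(G)$, uniqueness implies that every automorphism of $G$ extends to $G^+$.

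Every coset of $G$ in $G^+$ contains an element centralizing $S$, so the fusion systems agree. The natural functor between the centric linking systems is an isomorphism: in both, $Z(P)$ acts freely on $\mathrm{Mor}(P,R)$ with orbit set $\mathrm{Hom}_{\mathcal F}(P,R)$. This also proves the last assertion.

Finally, $O_{p'}(G^+)\le C_{G^+}(G)=Z(G)$, so $G^+$ is $p'$-reduced. Thus $F^*(G^+)$ is generated by $p$-elements. It therefore lies in $G$ and equals $F^*(G)$. ∎

*Proof of Theorem A.* By [BMOR], the system is realized by a group $G_0$ with $\kappa_{G_0}$ onto. Factoring out $O_{p'}(G_0)$ does not change the linking system, and automorphisms descend to the quotient. So assume $G_0$ is $p'$-reduced.

Put $G_{i+1}=G_i^+$. Every $G_i$ realizes the system, has $\kappa_{G_i}$ onto, and has the same generalized Fitting subgroup $N$. Hence $|G_i|\le|Z(N)|\,|\mathrm{Aut}(N)|$, and the sequence stabilizes. When $G_i^+=G_i$, the map $\kappa_{G_i}$ is injective. ∎

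## 4. Proof of Theorem C

**Lemma 4.1.** *Let $G$ be $p'$-reduced. If every $\kappa_{\bar K_i}$ is injective, then $G$ is full. If $G$ is full, then $\kappa_G$ is injective. A direct product of full groups is full.*

*Proof.* A $p'$-automorphism of $N$ centralizing $T$ centralizes $Q$ and normalizes every component. This proves the last assertion. If each $\kappa_{\bar K_i}$ is injective, such an automorphism is inner on every component by Lemma 2.2(a), and so is inner on $N$.

Now let $G$ be full, and let $\alpha$ be a $p'$-automorphism of $G$ centralizing $S$. Then $\alpha|_N=c_g|_N$ for some $g\in G$. By (F6), $c_g^{-1}\alpha$ has $p$-power order. So $\alpha$ is inner, and Lemma 2.2(a) applies. ∎

**Proposition 4.2.** *Assume* (X2) *and* (X3). *Let $G\in\mathfrak G(\mathfrak X)$ and $\varphi\in\mathrm{Aut}(\mathcal F)$. Then $\varphi$ preserves $Q$, $T$ and $\mathcal F_T(N)$. It permutes the $\bar T_i$, and $\varphi(\bar T_i)=\bar T_j$ implies $\bar K_i\cong\bar K_j$.*

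*Proof.* **Step 1: $Q=O_p(\mathcal F)$.** Put $R=O_p(\mathcal F)\ge Q$. Both $\bar R$ and $Z(\bar R)$ are strongly closed in $\bar S$. The projection of $Z(\bar R)\cap\bar T$ to $\bar T_i$ is therefore abelian and strongly closed. Such a subgroup is normal in $\mathcal F^0_{\bar K_i}$, so it is trivial by (X2). Thus $Z(\bar R)\cap\bar T=1$, whence $\bar R\cap\bar T=1$.

Let $x\in\bar R$. Any $\bar N\langle x\rangle$-conjugate of $x$ in the Sylow subgroup $\bar T\langle x\rangle$ lies in $\bar R\cap x\bar N=\{x\}$. By the $Z^*_p$-theorem, $x$ centralizes $\bar N$. So $[R,E]\le Z(E)$, and $[R,E]=1$ because $E$ is perfect.

It follows that $[R,C_G(Q)]\le C_G(E)\cap C_G(Q)=Z(Q)\le R$. Also $G=N_G(R)C_G(Q)$, since $R\trianglelefteq\mathcal F$. Hence $R\trianglelefteq G$, and $R=Q$.

**Step 2: the components.** By Step 1, $\varphi$ induces an automorphism of the fusion system $\mathcal F^*$ of $G^*=C_G(Q)/Z(Q)$, over $S^*=C_S(Q)/Z(Q)$. Identify $\bar N$ with $C_N(Q)/Z(Q)\trianglelefteq G^*$. Then $C_{G^*}(\bar N)=1$, again because $E$ is perfect.

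By Lemma 2.2(b), $C_{S^*}(\bar T)$ acts faithfully on the centric linking system of $\bar N$. By (F1), each of its elements acts by $\psi\mapsto\psi[z_\psi]$, where $z_\psi$ lies in the centre of the source of $\psi$, and fixes every morphism $[t]$ with $t\in\bar T$. Such maps commute. So $C_{S^*}(\bar T)$ is abelian.

Each $\mathcal F^0_{\bar K_i}$ is subnormal in $\mathcal F^*$, and so is a component by (X2). The underlying $p$-groups of distinct components are nonabelian and commute [As, Theorem 6]. Hence $\mathcal F^*$ has no other components.

Thus $\varphi$ permutes the $\mathcal F^0_{\bar K_i}$. By (X3), it permutes the $\mathcal F_{\bar K_i}$ and respects the isomorphism types of the $\bar K_i$. In particular it preserves $T=QC_T(Q)$ and $\mathcal F_{\bar T}(\bar N)$.

**Step 3: fusion in $N$.** For $Q\le P\le T$, let $B(P)$ consist of the elements of $\mathrm{Aut}_G(P)$ that centralize $Q$ and induce an element of $\mathrm{Aut}_{\bar N}(\bar P)$. By Step 2, $\varphi B(P)\varphi^{-1}=B(\varphi P)$.

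The normal subgroup $\mathrm{Aut}_E(P)$ of $B(P)$ maps onto $\mathrm{Aut}_{\bar N}(\bar P)$, and the kernel of $B(P)\to\mathrm{Aut}(\bar P)$ is a $p$-group. Therefore
$$O^p(B(P))=O^p(\mathrm{Aut}_E(P))=O^p(\mathrm{Aut}_N(P)).$$
These groups and $\mathrm{Inn}(T)$ generate $\mathcal F_T(N)$, by Alperin's fusion theorem. ∎

The gluing argument below is in the spirit of the extension constructions in [AOV, §2].

**Proposition 4.3.** *Let $G$ be $p'$-reduced, and let $H\trianglelefteq G$ satisfy $C_G(H)\le H$. Put $U=S\cap H$. Suppose that $\kappa_H$ is an isomorphism and that $\mathrm{Aut}(\mathcal F)$ preserves $U$ and $\mathcal F_U(H)$. Then $\kappa_G$ is onto.*

*Proof.* **Step 1: $C'_G(P)=C'_H(P)$ whenever $P$ is $p$-centric in $H$.** We show by downward induction on $|P|$ that $C_G(P)H/H$ is a $p$-group. If $P$ is Sylow in $H$, this group embeds in $\ker\bar\kappa_H\cong\ker\mu_H$.

Otherwise let $R>P$ be Sylow in $N_H(P)$. The Frattini argument for $C'_H(P)R\trianglelefteq C_G(P)R$ gives $C_G(P)=C'_H(P)Y$, where $Y=C_G(P)\cap N_G(R)$. Since $[Y,R]\le C_R(P)\le P$, every $p'$-element of $Y$ centralizes $R$. By induction it lies in $H$, as required.

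Thus the centric linking system $\mathcal M$ of $H$ is a subcategory of $\mathcal L^q$. Fix $\beta\in\mathrm{Aut}(\mathcal L^q)$.

**Step 2: $\beta(\mathcal M)=\mathcal M$.** The objects are preserved by hypothesis. For an object $P$, Step 1 shows that $\mathrm{Aut}_{\mathcal M}(P)$ is normal of $p$-power index in $\pi^{-1}(\mathrm{Aut}_H(P))$. So these two groups have the same $O^p$. By (F1), $\beta$ maps $O^p(\mathrm{Aut}_{\mathcal M}(P))$ and $[N_U(P)]$ into $\mathcal M$. Now apply (F2) to $\mathcal M$.

**Step 3: gluing.** Choose $a\in\mathrm{Aut}(H,U)$ with $\hat a=\beta|_{\mathcal M}$. Put $C=C'_H(U)$ and $\Gamma=\mathrm{Aut}_{\mathcal L^q}(U)=N_G(U)/C$. Each $\gamma\in\Gamma$ acts on $\mathcal M$ by conjugation with its restrictions; call this automorphism $c_\gamma$. The map
$$N_G(U)\longrightarrow\{(\gamma,d)\in\Gamma\times\mathrm{Aut}(H,U):c_\gamma=\hat d\},\qquad g\mapsto([g],c_g|_H),$$
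is injective because $C\cap Z(H)=1$. It is onto by Lemma 2.2(b).

Since $c_{\beta(\gamma)}=\hat a\,c_\gamma\,\hat a^{-1}$, the map $(\gamma,d)\mapsto(\beta(\gamma),ada^{-1})$ is an automorphism of the target. So there is $b\in\mathrm{Aut}(N_G(U))$ determined by
$$[b(g)]=\beta([g]),\qquad c_{b(g)}|_H=a\,c_g\,a^{-1}.$$
For $g\in N_H(U)$, the element $a(g)$ satisfies both equations, so $b(g)=a(g)$. Hence $\alpha(hg)=a(h)b(g)$ defines an automorphism of $G=HN_G(U)$.

We have $\alpha(S)C=SC$. After composing with conjugation by an element of $C$, assume $\alpha(S)=S$. This does not change the action on $\mathcal M$ or $\Gamma$.

**Step 4: $\hat\alpha=\beta$.** The automorphism $\hat\alpha^{-1}\beta$ is the identity on $\mathcal M$ and on $\Gamma\supseteq[S]$. Since $G=HN_G(U)$, it fixes all $\mathcal L^q$-morphisms between objects of $\mathcal M$.

Let $P\le S$ be centric and radical. Then $P\cap H$ is an object of $\mathcal M$ by Lemma 2.1. Restriction to $P\cap H$ is injective, so $\hat\alpha^{-1}\beta$ is the identity on $\mathrm{Aut}_{\mathcal L^q}(P)$. Now (F2) and (F3) finish the proof. ∎

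**Proposition 4.4.** *Assume* (X1)–(X3), *and let $N=F^*(G)$ with $G\in\mathfrak G(\mathfrak X)$. Then $\kappa_N$ is onto.*

*Proof.* Here $\mathcal L$ denotes the centric linking system of $N$. Let $\beta\in\mathrm{Aut}(\mathcal L)$ and $\varphi=\varphi_\beta$. Proposition 4.2 applies to $N$.

**Case 1: $Q=1$.** After composing with an automorphism of $N$ permuting the factors, assume $\varphi(T_i)=T_i$ for all $i$. Embed the centric linking system $\mathcal L_i$ of $K_i$ in $\mathcal L$ by $P\mapsto P\times\prod_{j\ne i}T_j$ and $[x]\mapsto[x]$.

The preimage under $\pi$ of $\mathrm{Aut}_{K_i}(P)\times1$ is $\mathrm{Aut}_{\mathcal L_i}(P)\times\prod_{j\neq i}[Z(T_j)]$. Its $O^p$ is $O^p(\mathrm{Aut}_{\mathcal L_i}(P))$. As in Step 2 of Proposition 4.3, it follows that $\beta(\mathcal L_i)=\mathcal L_i$. By (X1), we may assume that $\beta$ is the identity on every $\mathcal L_i$.

Let $P$ be centric and radical. By Lemma 2.1, $P_0=\prod(P\cap T_i)$ is centric. Restriction embeds $\mathrm{Aut}_{\mathcal L}(P)$ in $\mathrm{Aut}_{\mathcal L}(P_0)=\prod\mathrm{Aut}_{\mathcal L_i}(P\cap T_i)$, on which $\beta$ is the identity. So $\beta=\mathrm{id}$ by (F2).

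**Case 2: general $Q$.** Let $\mathcal H$ be the set of subgroups $Q\le P\le T$ with $\bar P$ centric in $\bar N$. Its members are centric in $N$. It contains every centric radical $P$: such a subgroup contains $Q$, and (F5) applies to any element of $T\cap E$ centralizing $\bar P$. The same holds for all conjugates of $P$.

For $P\in\mathcal H$, the group $C'_N(P)$ maps onto $C'_{\bar N}(\bar P)$. Indeed, a $p'$-element of $N$ centralizing $\bar P$ also centralizes $Q$, and hence $P$. So the centric linking system $\bar{\mathcal L}$ of $\bar N$ is the quotient of the full subcategory $\mathcal L^{\mathcal H}$ by the free right action of $[Q]$. Thus $\beta$ induces an automorphism of $\bar{\mathcal L}$. By Case 1, this comes from some $\bar a\in\mathrm{Aut}(\bar N,\bar T)$.

The hyperfocal subgroup of $N$ is $T\cap O^p(N)=T\cap E$. So $\varphi$ preserves $T\cap E$ and $Z=Q\cap E$. Let $\omega\in H^2(\bar N;Z)$ be the class of the central extension $E$. The automorphism $\varphi|_{T\cap E}$ shows that $(\varphi|_Z)_*\omega$ and $\bar a^*\omega$ agree on $\bar T$. Hence they are equal.

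So some $a\in\mathrm{Aut}(E)$ induces $\varphi$ on $Z$ and $\bar a$ on $\bar N$. Extend $a$ to the central product $N=QE$ using $\varphi|_Q$. Replacing $\beta$ by $\hat a^{-1}\beta$, assume that $\beta$ induces the identity on $Q$ and on $\bar{\mathcal L}$.

Now $\beta(\psi)=\psi[\chi(\psi)]$ for each morphism $\psi$ of $\mathcal L^{\mathcal H}$, with $\chi(\psi)\in Q$. Comparing the actions on $Q$ gives $\chi(\psi)\in Z(Q)=Z(N)$. So $\chi$ is multiplicative, and it is trivial on inclusions.

The homomorphism $t\mapsto\chi([t])$ on $T$ is therefore constant on $N$-conjugacy classes, by Alperin's theorem. It kills $Q$ and the focal subgroup, which contains $T\cap E$. So it is trivial. Since $Z(N)$ is a $p$-group, $\chi$ also kills each $O^p(\mathrm{Aut}_{\mathcal L}(P))$. By (F2), $\beta=\mathrm{id}$. ∎

**Lemma 4.5.** *Let $G,H$ be $p'$-reduced, with $\kappa_{G\times H}$ onto. Then every fusion-preserving isomorphism $\varphi:S\to S'$ between their Sylow $p$-subgroups extends to an isomorphism $G\to H$.*

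*Proof.* Since $\bar\kappa_{G\times H}$ is onto, the map $(s,s')\mapsto(\varphi^{-1}s',\varphi s)$ extends to some $\alpha\in\mathrm{Aut}(G\times H)$. This exchanges the normal closures $G_0=O^{p'}(G)$ and $H_0=O^{p'}(H)$ of $S$ and $S'$.

These subgroups contain $F^*(G)$ and $F^*(H)$. So $\alpha$ maps $C_{G\times H}(H_0)=G\times Z(H_0)$ onto $Z(G_0)\times H$, and maps $Z(H_0)$ onto $Z(G_0)$. The induced map on quotients is the required isomorphism. ∎

*Proof of Theorem C.* Since $G$ is full, $G/N\le\mathrm{Out}(N)$ contains $\ker\kappa_N$. Its preimage in $G$ is normal, and is the group $N^+$ of Lemma 3.1.

The map $\kappa_{N^+}$ is onto by Proposition 4.4 and Lemma 3.1. It is injective because $N^+$ is full. Also $\mathcal F_T(N^+)=\mathcal F_T(N)$. Propositions 4.2 and 4.3 now show that $\kappa_G$ is onto, and Lemma 4.1 shows that it is injective.

Apply this to $G\times H$ and use Lemma 4.5 to extend isomorphisms. The assertion about fullness is in Lemma 4.1. ∎

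## 5. Proof of Theorem B

In this section $p=2$. The norm argument in the next proof is the one used in [GL3]. We need an equivariant version for every quasisimple group.

**Lemma 5.1.** *Let $K$ be quasisimple with $Z(K)$ a $2$-group, let $U$ be a Sylow $2$-subgroup, and let $X\le\mathrm{Aut}(K,U)$ be a $2$-group. Then $Z(K)$ has an $X$-invariant complement in $Z(U)$.*

*Proof.* Assume $Z(K)\ne1$, and let bars denote images in $K/Z(K)$. It suffices to find $\bar H\le\bar K$ of odd index such that:

* (i) $\bar H$ is normalized by a Sylow $2$-subgroup of $\mathrm{Aut}(\bar K)$;
* (ii) the centre of a Sylow $2$-subgroup of $\bar H$ lies in $O_2(\bar H)$ and meets $Z(\bar H)$ trivially.

Indeed, after conjugating $\bar H$ in $\mathrm{Aut}(\bar K)$, its preimage $H$ is $X$-invariant and contains $U$. Put $A=Z(O_2(H))$. Then $C_A(U)=Z(U)$ and $C_A(H)=Z(K)$. The norm $a\mapsto\prod_{hU\in H/U}hah^{-1}$ is an $X$-equivariant homomorphism $Z(U)\to Z(K)$. It is an odd power map on $Z(K)$, so its kernel is the required complement.

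By the Frattini argument, (i) holds whenever the class of $\bar H$ is invariant under a Sylow $2$-subgroup of $\mathrm{Out}(\bar K)$.

In two cases we show instead that $Z(U)=Z(K)$, using this observation:

$(*)$ If $z\in Z(U)$, then $z$ centralizes the preimage of $C_{\bar K}(\bar z)$.

Indeed, the commutator homomorphism $C_{\bar K}(\bar z)\to Z(K)$ vanishes on a Sylow $2$-subgroup.

We now go through the simple groups with even Schur multiplier [GLS, §6.1].

**Alternating groups.** Suppose $z\in Z(U)\setminus Z(K)$. By $(*)$, the class of $\bar z$ splits in $2.A_n$. By Schur's criterion [HH, Theorem 3.9], the $2$-element $\bar z$ has distinct cycle lengths. Its centralizer is then abelian, so $\bar U$ is abelian and $n=5$. But $A_5$ has no such $2$-element.

**Sporadic groups.** Take the following maximal subgroups [Atlas]. Each has odd index, trivial centre and self-centralizing $O_2$, and its class is invariant under automorphisms.

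| $\bar K$ | $\bar H$ | $\bar K$ | $\bar H$ | $\bar K$ | $\bar H$ |
|---|---|---|---|---|---|
| $M_{12}$ | $4^2{:}D_{12}$ | $HS$ | $4^3{:}L_3(2)$ | $Co_1$ | $2^{11}{:}M_{24}$ |
| $M_{22}$ | $2^4{:}A_6$ | $Suz$ | $2^{2+8}{:}(A_5\times S_3)$ | $Fi_{22}$ | $2^{10}{:}M_{22}$ |
| $J_2$ | $2^{2+4}{:}(3\times S_3)$ | $Ru$ | $2^{3+8}{:}L_3(2)$ | $B$ | $2^{2+10+20}.(M_{22}{:}2\times S_3)$ |

**Lie type in characteristic 2.** We omit the groups that are alternating or also of Lie type in odd characteristic. For $L_3(4)$, $Sz(8)$ and $G_2(4)$, take a Borel subgroup.

The remaining groups are $U_6(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $F_4(2)$ and ${}^2E_6(2)$. Let $\bar H$ be generated by those minimal parabolic subgroups over $\bar U$ that do not centralize $Z(\bar U)$. Then (i) holds. Also $Z(\bar U)\cap Z(\bar H)$ centralizes all minimal parabolics, so it is trivial.

Here $Z(\bar U)$ is the highest root group, of order $2$, times the highest short root group for $Sp_6(2)$ and $F_4(2)$ [GLS, Theorem 3.3.1]. In each case some simple root is orthogonal to these roots, and its minimal parabolic centralizes $Z(\bar U)$. Thus $\bar H$ is a proper parabolic subgroup, and $Z(\bar U)\le O_2(\bar H)$.

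For the rest of the proof, $q$ is odd.

**Spin groups $K=\mathrm{Spin}(V)$ with $\Omega(V)$ simple.** These are the cases where $V$ has odd dimension or nonsquare discriminant. They include $SL_2(q)$ and $Sp_4(q)$.

If $Z(U)>Z(K)$, choose $z\in Z(U)$ with $\bar z$ an involution. Its $(-1)$-eigenspace $V_-$ is proper and has even dimension at least $2$. Choose $u\in V_-$ and $w\in V_-^\perp$ of the same nonzero norm. The product of their reflections lies in $C_{\Omega(V)}(\bar z)$. In the Clifford algebra, $z$ anticommutes with $u$ and commutes with $w$. This contradicts $(*)$.

**Other classical groups.** Regard $L_4^\pm(q)$ as orthogonal groups. The remaining natural modules decompose as $V=V_1\oplus\dots\oplus V_m$, with $m\ge3$ and $\dim V_i=2$. When there is a form, the sum is orthogonal. In the orthogonal case each $V_i$ has an orthonormal basis.

Let $H_0$ be the stabilizer of this decomposition in $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$, and let $\bar H$ be its image. It has odd index [CF]. These decompositions form one orbit, which is preserved by semisimilarities and by duality. Hence (i) holds; triality contributes only an odd index.

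Let $U_0$ be Sylow in $H_0$, and let $z\in U_0$ centralize $U_0$ modulo scalars. The group $U_0$ contains the involution that is $-1$ on $V_i$ and $1$ on the other summands. Its eigenspaces have different dimensions, so $z$ centralizes it. Thus $z$ preserves each $V_i$.

Consequently $z$ centralizes all elements of $U_0$ that preserve every summand and act trivially on a given $V_k$. For $i\ne k$, these elements induce a Sylow $2$-subgroup of the full isometry group of $V_i$, since determinant and spinor norm can be corrected on a third summand. This Sylow subgroup is nonabelian, so absolutely irreducible. Hence $z$ is scalar on each $V_i$, and $\bar z\in O_2(\bar H)$.

Finally, $H_0$ induces every transposition of the summands, and each transposition fixes a third summand. If $\bar z\in Z(\bar H)$, all the scalars are therefore equal. This proves (ii).

**The groups $E_7(q)$.** Take the normalizer $\bar H=2^3.L_2(q)^7.2^3.L_3(2)$ of a maximal commuting set of fundamental subgroups $SL_2(q)$. It has odd index and its class is invariant [GLS, Theorem 4.10.6].

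An element of $Z(\bar U)$ normalizes each fundamental subgroup. It acts there as an element of $PGL_2(q)$ centralizing a quaternion subgroup, and hence acts trivially. So it lies in the normal subgroup $2^3$, on which $L_3(2)$ has no nontrivial fixed point. This proves (ii). ∎

**Lemma 5.2.** *Let $G$ be $2'$-reduced. Suppose that $\alpha\in\mathrm{Aut}(G)$ has $2$-power order, centralizes $S$, and is inner on every component. Then $\alpha$ is inner.*

*Proof.* Apply Lemma 5.1 to one component in each $S$-orbit. This gives complements $W_i$ to $Z(K_i)$ in $Z(T_i)$ that are permuted by $S$. Their product $W$ is $S$-invariant and meets $Z(N)$ trivially.

Since $C_{K_i}(T_i)$ is the direct product of $Z(T_i)$ and a group of odd order, $\alpha|_{K_i}$ is conjugation by an element of $W_i$. Hence $\alpha|_N=c_z$ for a unique $z\in W$. As $\alpha$ commutes with the action of $S$, uniqueness gives $z\in Z(S)$. Now $c_z^{-1}\alpha$ centralizes $N$ and $S$, and (F6) applies. ∎

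**Lemma 5.3.** *Let $K$ be a simple group with the $2$-fusion system of a group in* (V), *and let $U$ be a Sylow $2$-subgroup. Then $H^2(K;\mathbb F_2)$ has a unique nonzero element $\omega$. If $X$ is a $2$-group with $U\le X\le\mathrm{Aut}(K)$ and $Z(X)\not\le U$, then $\omega|_U$ extends to $X$.*

*Proof.* The fusion system is realized by one of the following groups $K^*$:
$$A_n\ \ (n\ge10),\qquad\Omega^-_{2n}(q)\ \ (n\ge2,\ q=5^f,\ f=2^k,\ k\ge0).$$
Indeed, the groups $\Omega_4^-(q)\cong PSL_2(q^2)$ realize all simple systems over dihedral groups of order at least $8$. For $n\ge3$ and $q\equiv1\bmod4$, the system of $P\Omega_{2n}^-(q)$ depends only on $n$ and the $2$-part of $q-1$ [BMO1, Theorem A].

For these groups $\kappa_{K^*}$ is onto. See [AOV, Proposition 4.8] for $A_n$. For the orthogonal groups, see [BMO2, Proposition 5.15 and the proof of Theorem B], which apply because $q\equiv1\bmod4$ and the characteristic is $\equiv\pm3\bmod8$.

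Each $K^*$ has Schur multiplier of order $2$. The stable elements theorem gives the first assertion.

Identify the Sylow subgroups and the linking systems $\mathcal M$ of $K$ and $K^*$. Both $\mathrm{Aut}(K,U)$ and $\mathrm{Aut}(K^*,U)$ map to $\mathrm{Aut}(\mathcal M)$ with kernel of odd order, by Lemma 2.2(b), and the second map is onto. So $X$ is isomorphic to a subgroup of $\mathrm{Aut}(K^*,U)$ by an isomorphism that is the identity on $U$. We may therefore assume $K=K^*$.

It now suffices to place $X$ in a split extension $K\rtimes\langle s\rangle$. Automorphisms of $K$ lift uniquely to its double cover $\tilde K$, so $\tilde K\rtimes\langle s\rangle$ extends $\omega$. For $K=A_n$, use $S_n$.

Let $K=\Omega(V)$, with quadratic form $\mathfrak q$. Then $\mathrm{Aut}(K)$ is the group of semisimilarities of $V$ modulo scalars. Write
$$V=\langle e_1\rangle\perp\langle e_2\rangle\perp V',$$
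where $\mathfrak q(e_1)=1$, $\mathfrak q(e_2)=\nu$ is a nonsquare, and $V'$ has an orthonormal basis. Let $r_i$ be the reflection in $e_i$.

By [CF], a Sylow $2$-subgroup of $O(V)$ is $\langle r_1,r_2\rangle\times U'$, with $U'$ Sylow in $O(V')$. Moreover, $V'$ is a sum of absolutely irreducible $U'$-modules of distinct dimensions $2^j\ge2$, each of square discriminant.

Take $U$ to be the intersection of this Sylow subgroup with $K$. Both factors map onto $O(V)/K\cong C_2^2$, so $U$ projects isomorphically to $U'$ and onto $\langle r_1,r_2\rangle$. It follows that the only $U$-invariant lines are $\langle e_1\rangle$ and $\langle e_2\rangle$. Also $Z(U)$ consists of the sign changes on the irreducible summands of $V'$. So $X$ permutes the two lines and centralizes $Z(U)$.

Since $|\ker\mu_K|=2$, Lemma 2.2(b) shows that $Z(U)\langle r_1\rangle$ is Sylow in $C_{\mathrm{Aut}(K)}(U)$. After conjugating $X$ by an element of that centralizer, we may assume that $Z(X)$ meets $r_1Z(U)$. Then $X$ centralizes $r_1$ modulo scalars, and so fixes $\langle e_1\rangle$. Rescale representatives of elements of $X$ to fix $e_1$. Each representative $g$ then satisfies $\mathfrak q(gv)=\mathfrak q(v)^\theta$, where $\theta$ is its field automorphism.

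Let $s$ be semilinear for $x\mapsto x^5$, fix $e_1$ and an orthonormal basis of $V'$, and send $e_2$ to $\nu^2e_2$. Then $\mathfrak q(sv)=\mathfrak q(v)^5$. So $X$ lies in the image of $O(V)\langle s\rangle$.

We have $s^f=r_2$, because $\nu^{(q-1)/2}=-1$. Also $O(V)=\{\pm1\}\times K\langle r_2\rangle$. Thus $\langle s\rangle$ is a cyclic $2$-group whose involution is outer, and the image is $K\rtimes\langle s\rangle$. ∎

*Proof of Theorem B.* Both $\ker\mu_G$ and the $2$-part of $H_2(G;\mathbb Z)$ depend only on $\mathcal F$. By Theorem A, assume that $G$ is $2'$-reduced and $\kappa_G$ is an isomorphism. Then $\ker\mu_G\cong\ker\bar\kappa_G$.

**Step 1: reduction to classes of components.** The subgroup $P=TC_S(T)$ is centric and normal in $S$. By the Frattini argument, $G=NC_G(T)N_G(P)$. So $N_G(P)$ is transitive on each conjugacy class of components.

Consider the group of automorphisms of $G$ that centralize both $S$ and $N_G(P)/C'_G(P)$. By (F6), applied to $P\trianglelefteq N_G(P)/C'_G(P)$, it maps onto $\ker\bar\kappa_G$. So does a Sylow $2$-subgroup $A$ of it.

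For $\alpha\in A$ and a component $K$, put $\rho_K(\alpha)=\kappa_K([\alpha|_K])\in\ker\mu_K$. For $g\in N_G(P)$ we have $c_g^{-1}\alpha c_g=c_d\alpha$, where $d=g^{-1}\alpha(g)\in C'_G(P)$. Lemma 2.2(a) gives $\kappa_K([c_d|_K])=1$. Hence the kernel of the homomorphism $\rho_K$ depends only on the class of $K$.

If $\rho_K(\alpha)=1$ for all $K$, then $\alpha$ is inner on every component, because each $\ker\kappa_K$ has odd order. So $\alpha$ is inner by Lemma 5.2.

Let $K_1,\dots,K_m$ represent the classes with $\rho_K$ nontrivial. By Villareal's theorem, each $K_j$ has the fusion system of a group in (V), and $|\ker\mu_{K_j}|=2$. Therefore $\ker\mu_G$ is a subquotient of $C_2^m$.

Each $\mathcal F_{K_j}$ is simple [OR] and subnormal in $\mathcal F$, so it is a component. This proves the second assertion of the theorem. It also shows that $Z(K_j)=1$.

**Step 2: classes in the Schur multiplier.** Choose $K=K_j$ in its class so that $N_S(K)$ is Sylow in $N_G(K)$. Take $\alpha\in A$ with $\rho_K(\alpha)\ne1$. Then $\alpha|_K$ is outer and commutes with the image of $N_S(K)$ in $\mathrm{Aut}(K)$. Apply Lemma 5.3 to the group they generate.

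Let $\omega_E$ be the inflation of $\omega$ to $E=K\times C_E(K)$. Pulling back the extended class gives $x\in H^2(N_S(K);\mathbb F_2)$ that agrees with $\omega_E$ on $S\cap E$. Let $y_j\in H^2(G;\mathbb F_2)$ be the transfer of $x$. The double coset formula gives
$$y_j|_E=\sum_{g\in G/EN_S(K)}{}^g\omega_E .$$
The index $|N_G(K):EN_S(K)|$ is odd. So $y_j$ restricts to $\omega$ on $K_j$, and to $0$ on $K_i$ for $i\ne j$.

The $K_j$ are perfect, so the $y_j$ induce linearly independent homomorphisms $H_2(G;\mathbb Z)\to\mathbb F_2$. The finite abelian group $H_2(G;\mathbb Z)$ therefore contains $C_2^m$, and hence a copy of $\ker\mu_G$. ∎

## 6. Proof of Theorem D

We use [OR, Proposition 4.1(c) and its table], which corrects [As, 16.10]. Let $K$ be sporadic with Sylow $p$-subgroup $U\ne1$. Then $N_K(U)$ controls fusion unless $(K,p)$ is listed in Theorem D or is $(M_{11},2)$ or $(He,3)$. For these pairs $\mathcal F_K$ is simple, except in the following cases. In each of them $\mathcal F_K\cong\mathcal F_{\mathrm{Aut}(L)}$, and $\mathcal F_K^0\cong\mathcal F_L$ is simple.

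* $p=3$, $K=M_{24}$ or $He$, and $L=M_{12}$.
* $p=3$, $K=Ru$ or $J_4$, and $L={}^2F_4(2)'$.
* $p=5$, $K=Ru$, and $L=L_3(5)$.

*Remark.* The argument for $(Co_1,5)$ in [O2] uses an entry corrected in [OR], but its conclusion stands. The group $N_K(Z(U))=5^{1+2}{:}GL_2(5)$ has no outer automorphisms, by [O2, Lemmas 1.3(a) and 1.5(b)]. So $\mathrm{Out}(\mathcal F_K)=1$ by [O2, Lemma 1.2(b)].

**(1) implies (2).** Oliver's theorem excludes $(M_{11},2)$ and $(He,3)$. By Lemma 4.5, groups in $\mathfrak G(\mathfrak X)$ with isomorphic fusion systems are isomorphic.

If $N_K(U)$ controls fusion for some $K\in\mathfrak X$, then $K$ and $N_K(U)/O_{p'}(N_K(U))$ contradict this; the latter group has no components. For $p=3$, so do the pair $M_{24}$, $M_{12}{:}2$ and the pair $Ru$, $J_4$.

**(2) implies (1).** Each $\kappa_K$ is an isomorphism by Oliver's theorem, and (X2) holds. For the three groups $L$ above, $\bar\kappa_L$ is an isomorphism, by [O2] and [BMO2, Theorems A and D]. So in every case $\mathrm{Aut}(\mathcal F_K^0)$ preserves $\mathcal F_K$.

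For (X3), it remains to distinguish the systems $\mathcal F_K^0$. Replace $K$ by $L$ in the exceptional cases. Then $|U|$ and $|\mathrm{Out}(K)|=|\mathrm{Out}(\mathcal F_K)|$ are invariants. They leave only the coincidences in the next table. Here $k_d$ is the number of classes of elements of order $d$, and the data are from [Atlas].

| $p$ | groups | distinguishing invariant |
|---|---|---|
| 2 | $M_{22},J_2,J_3,McL$ | $(k_2,k_4)=(1,2),(2,1),(1,1),(1,1)$; $McL$ has an automizer $A_7$, while $7$ does not divide the order of $J_3$ |
| 2 | $HS,O'N$ | $k_2=2,1$ |
| 2 | $M_{24},Co_3$ | $k_4=3,2$ |
| 2 | $Co_2,Fi_{23}$ | $k_4=7,4$ |
| 2 | $J_4,Co_1$ | $k_2=2,3$ |
| 3 | $M_{12},{}^2F_4(2)'$ | $k_3=2,1$ |
| 3 | $McL,HN$ | $k_9=2,1$ |
| 3 | $Co_3,Ly$ | $k_3=3,2$ |
| 3 | $Fi_{23},B$ | $k_3=4,2$ |
| 5 | $Ly,B$ | the normalizer of $Z(U)$ has model $5^{1+4}.4S_6$, respectively $5^{1+4}.2^{1+4}.A_5.4$ |
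| 7 | $He,O'N,Fi_{24}'$ | $\mathrm{Out}_K(U)$ has order $18,24,36$ |

Thus Theorem C applies, and $\kappa_G$ is an isomorphism for all $G\in\mathfrak G(\mathfrak X)$.

It remains to treat $\mu_G$ for $p=2$. A $2$-automorphism of $G$ centralizing $S$ is inner on each $\bar K_i$, by Oliver's theorem. So it is inner by Lemma 5.2. Hence the $2$-group $\ker\mu_G\cong\ker\bar\kappa_G$ is trivial. ∎

## 7. Abelian Sylow subgroups

**Theorem E.** *Let $G$ be sporadic, $p$ odd, and $S\ne1$ abelian. Then $\mu_G$ is an isomorphism, and $\mathrm{Out}(\mathcal L)$ and $\kappa_G$ are given by the tables below. When $\kappa_G$ is not an isomorphism it is trivial, except for $(M_{22},3)$ and $(J_2,5)$, where it is injective.*

Groups with $\mathrm{Out}(G)=1$:

| $G$ | $p$ with $\kappa_G$ bijective | other $p$, with $\mathrm{Out}(\mathcal L)$ |
|---|---|---|
| $M_{11}$ | 3, 5 | 11: $C_2$ |
| $M_{23}$ | 3, 5 | 7, 11, 23: $C_2$ |
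| $M_{24}$ | 5, 11 | 7, 23: $C_2$ |
| $J_1$ | 3, 7, 11 | 5: $C_2$; 19: $C_3$ |
| $J_4$ | 5, 23, 29 | 7: $C_2$; 31, 37, 43: $C_3$ |
| $Co_3$ | 7 | 11, 23: $C_2$ |
| $Co_2$ | 7, 11 | 23: $C_2$ |
| $Co_1$ | 11, 13 | 7, 23: $C_2$ |
| $Ly$ | 7 | 11, 37: $C_2$; 67: $C_3$; 31: $C_5$ |
| $Ru$ | 7, 13 | 29: $C_2$ |
| $Fi_{23}$ | 5, 7, 11, 17 | 13, 23: $C_2$ |
| $Th$ | 7, 13, 19 | 31: $C_2$ |
| $B$ | 7, 11, 13, 17, 19 | 23, 31, 47: $C_2$ |
| $M$ | 11, 17, 19, 29, 41 | 23, 31, 47, 59, 71: $C_2$ |

Groups with $\mathrm{Out}(G)\cong C_2$:

| $G$ | $p$ with $\kappa_G$ bijective | $p$ with $\mathrm{Out}(\mathcal L)=1$ | other $p$, with $\mathrm{Out}(\mathcal L)$ |
|---|---|---|---|
| $M_{12}$ | 11 | 5 | |
| $M_{22}$ | 11 | 5 | 3: $S_3$; 7: $C_2$ |
| $J_2$ | | 7 | 5: $C_4$ |
| $J_3$ | 5, 19 | | 17: $C_2$ |
| $HS$ | 11 | 3, 7 | |
| $McL$ | 7 | | 11: $C_2$ |
| $Suz$ | 13 | 7, 11 | 5: $C_2$ |
| $He$ | 5, 17 | | |
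| $O'N$ | 3, 31 | 5, 11 | 19: $C_3$ |
| $Fi_{22}$ | 11, 13 | 5, 7 | |
| $Fi_{24}'$ | 29 | 5, 11, 13, 17 | 23: $C_2$ |
| $HN$ | 19 | 7, 11 | |

*Proof.* Put $W=\mathrm{Aut}_G(S)$. Since $p$ is odd, Burnside's fusion theorem gives
$$\mathrm{Out}(\mathcal L)\cong\mathrm{Out}(\mathcal F)=N_{\mathrm{Aut}(S)}(W)/W.$$

If $|S|=p$, this group is cyclic and permutes the classes of elements of order $p$ regularly. So its order is the number of those classes, and $\kappa_G$ is nontrivial exactly when two of them fuse in $\mathrm{Aut}(G)$. These entries are read from the character tables in [Atlas].

In the other cases, the groups $W$ are as follows [Atlas; GLS, Table 5.3].

* **$S=3^2$.** For $M_{11}$, $M_{23}$ and $HS$, $W=SD_{16}$ is self-normalizing in $GL_2(3)$. For $M_{22}$, $W=Q_8$ is normal with quotient $S_3$.
* **$S=5^2$ in $J_2$ and $Suz$.** Here $W=D_{12}$ and $4\times S_3$, respectively. Its normalizer lies in $N(O_3(W))=\Gamma L_1(25)=24{:}2$, whose derived subgroup $C_6$ lies in $W$. The quotients are $C_4$ and $C_2$.
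* **Other cases with $S=p^2$.** Here $W$ contains the scalars. Its image in $PGL_2(p)$ is $A_4$ for $(He,5)$ and $(Co_1,7)$, with normalizer $S_4$. The image is $S_4$ for the Fischer groups at $5$ and for $Th$ and $B$ at $7$, and is $A_5$ for $(M,11)$. These last subgroups are self-normalizing.
* **$S=3^4$ in $O'N$.** Here $W=2^{1+4}_-.D_{10}$. The subgroup $R=O_2(W)$ is absolutely irreducible, so $N_{GL_4(3)}(R)/R$ embeds in $\mathrm{Out}(R)\cong S_5$. Hence $|\mathrm{Out}(\mathcal F)|\le|N_{S_5}(D_{10}):D_{10}|=2$.

For $(M_{22},3)$, $(J_2,5)$, $(He,5)$ and $(O'N,3)$, no involution of $\mathrm{Aut}(G)$ has centralizer of order divisible by $|S|$. So $\kappa_G$ is injective by [O2, Lemma 1.1(b)], which also gives equality in the bound for $O'N$. Finally, $Suz{:}2$ has an outer involution centralizing $J_2$, so $\kappa_G$ is trivial for $(Suz,5)$. ∎

## References

[AKO] M. Aschbacher, R. Kessar, B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge Univ. Press, 2011.

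[AO] M. Aschbacher, B. Oliver, Fusion systems, *Bull. Amer. Math. Soc.* 53 (2016).

[AOV] K. Andersen, B. Oliver, J. Ventura, Reduced, tame and exotic fusion systems, *Proc. London Math. Soc.* 105 (2012).

[As] M. Aschbacher, The generalized Fitting subsystem of a fusion system, *Mem. Amer. Math. Soc.* 209 (2011).

[Atlas] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford Univ. Press, 1985.

[BLO] C. Broto, R. Levi, B. Oliver, Homotopy equivalences of $p$-completed classifying spaces of finite groups, *Invent. Math.* 151 (2003).

[BMO1] C. Broto, J. Møller, B. Oliver, Equivalences between fusion systems of finite groups of Lie type, *J. Amer. Math. Soc.* 25 (2012).

[BMO2] C. Broto, J. Møller, B. Oliver, Automorphisms of fusion systems of finite simple groups of Lie type, *Mem. Amer. Math. Soc.* 262 (2019); arXiv:1601.04566.

[BMOR] C. Broto, J. Møller, B. Oliver, A. Ruiz, Realizability and tameness of fusion systems, *Proc. London Math. Soc.* 127 (2023); arXiv:2102.08278.

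[CF] R. Carter, P. Fong, The Sylow 2-subgroups of the finite classical groups, *J. Algebra* 1 (1964).

[Ch] A. Chermak, Fusion systems and localities, *Acta Math.* 211 (2013).

[GL1] G. Glauberman, J. Lynd, Control of fixed points and existence and uniqueness of centric linking systems, *Invent. Math.* 206 (2016).

[GL2] G. Glauberman, J. Lynd, Rigid automorphisms of linking systems, *Forum Math. Sigma* 9 (2021); arXiv:1909.13370.

[GL3] G. Glauberman, J. Lynd, Splitting the center of a Sylow subgroup, arXiv:2602.01197.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[HH] P. Hoffman, J. Humphreys, *Projective Representations of the Symmetric Groups*, Oxford Univ. Press, 1992.

[O1] B. Oliver, Existence and uniqueness of linking systems: Chermak's proof via obstruction theory, *Acta Math.* 211 (2013).

[O2] B. Oliver, Automorphisms of fusion systems of sporadic simple groups, *Mem. Amer. Math. Soc.* 262 (2019); arXiv:1604.05681.

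[OR] B. Oliver, A. Ruiz, Simplicity of fusion systems of finite simple groups, *Trans. Amer. Math. Soc.* 374 (2021); arXiv:2007.07578.

[V] J. Villareal, Rigid automorphisms of linking systems of finite groups of Lie type, arXiv:2509.21139.
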